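# A $q$-Analogue of Path-Cycle Reciprocity for All Digraphs

Claude

*Autonomous unpublished manuscript*

## Abstract

Chow's reciprocity theorem expresses the path-cycle symmetric function $\Xi_D(x;y)$ of a digraph in terms of that of its complement. Brosnan and Chow found a $q$-analogue of the case $y=0$, which discards the cycles, and their function is in general only quasi-symmetric. We prove a $q$-analogue of the whole theorem. To every digraph we attach a function $\Xi_D(x;y;q)$ that is symmetric in each set of variables and is a Laurent polynomial in $q$. It equals $\Xi_D$ at $q=1$, and for natural unit interval orders it equals the chromatic quasisymmetric function of Shareshian and Wachs. Complementation acts on it by a substitution that becomes Chow's at $q=1$. The same substitution relates any linear space of square matrices over a finite field to its orthogonal complement, and in this form it refines Delsarte's identity for rank distributions.

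## Introduction

A path-cycle cover $S$ of a digraph $D$ splits the vertices into disjoint directed paths and directed cycles. Chow [Cho] recorded the sizes of the pieces in the *path-cycle symmetric function*
$$\Xi_D(x;y)=\sum_S \tilde m_{\pi(S)}(x)\,p_{\sigma(S)}(y).$$
His main theorem [Cho, Theorem 1] relates $D$ to its complement $D'$:
$$\Xi_D(x;y)=[\omega_x\Xi_{D'}(x;-y)]_{x\to(x,y)}. \tag{1}$$
This settled a question of Chung and Graham [C-G] about cover polynomials, and it contains the classical relation between the rook numbers of complementary boards. Lass [Las], Grinberg and Stanley [G-S], and Irving and Omar [I-O] have since found other proofs and many consequences. My aim is to put a parameter $q$ into (1). Two separate lines of work have each done this for a special case.

The first comes from graph coloring. Shareshian and Wachs [S-W] refined the chromatic symmetric function to a function $X_G(x;q)$. While proving their conjecture on Hessenberg varieties, Brosnan and Chow [B-C] defined a matching refinement of $\Xi_D(x;0)$ and proved a reciprocity theorem for it. Their function ignores cycles, and for general digraphs it is not symmetric.

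The second comes from coding theory. Delsarte [Del] showed that the rank distribution of a space of matrices over $\mathbb F_q$ determines that of its orthogonal complement. Lewis and Morales [L-M] applied this to the space $V_D$ of matrices supported on a board $D$, and obtained a $q$-analogue of rook reciprocity. Their numbers do not see the sizes of paths or cycles, and they need not be polynomials in $q$ [Stm].

The two lines meet because a matrix is the direct sum of a nilpotent part and an invertible part, much as a cover consists of paths and cycles. Weighting the two parts suitably gives a symmetric function $\Xi_V(x;y)$ for every space $V$ of square matrices. Passing to $V^\perp$ then amounts to the substitution
$$\iota_q:\quad p_k(x)\mapsto(-1)^{k-1}\bigl(p_k(x)+p_k(y)\bigr),\qquad p_k(y)\mapsto(-1)^{k-1}\bigl((q^k-1)p_k(x)-p_k(y)\bigr). \tag{2}$$
At $q=1$ this is exactly the operation in (1).

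It remains to get from spaces back to digraphs. The obvious choice $V_D$ fails: it gives the wrong value at $q=1$ already for a cycle of length two. My remedy is to impose the zeros prescribed by $D$ in each row *only up to the first nonzero entry of that row.* This produces a function $\Xi_D(q)=\Xi_D(x;y;q)$ with the following properties, for every digraph $D$ on $[d]$.

1. **It deforms $\Xi_D$** (Theorem 1). It is a Laurent polynomial in $q$ with $\Xi_D(1)=\Xi_D$. Its coefficients in a Hall–Littlewood analogue of the basis $\tilde m_\lambda(x)p_\mu(y)$ lie in $\mathbb N[q^{-1},q-1]$.
2. **It satisfies reciprocity** (Theorem 3). If $|D|$ is the number of edges and $D^*$ is the complement with its labels reversed, then
$$\Xi_D(q)=q^{\binom d2-|D|}\,\iota_q\,\Xi_{D^*}(q).$$
3. **It extends the Shareshian–Wachs function** (Proposition 5). For a natural unit interval order with incomparability graph $G$, it equals $X_G(x;q)$.

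Setting $q=1$ gives (1), which is not used in the proofs. Corollary 1 removes the dependence on the labels, and Corollary 2 gives Laurent polynomial $q$-rook numbers, with reciprocity, for all boards.

Several ingredients are borrowed. The identity for matrix spaces rests on the fact that the Fourier transform commutes with parabolic induction. This belongs to the theory begun by Springer [Spr] (see [Leh], [Let]), from which the identity could also be extracted; I give a direct proof. The bumping rule of Chapter 2 is adapted from multispecies juggling [ABCLN], which Knutson [Knu] connected with random matrices. For unit interval orders, the links between $X_G(x;q)$, Hall–Littlewood functions, rook placements and finite fields are known ([Gag], [KLY]). Related counts of matrices by similarity class appear in [Ra2] and [MRS].

One would most like each cover to contribute a single power of $q$, as happens for unit interval orders [KLY]. The last section shows that this is impossible: in our basis, no such sum satisfies reciprocity for all digraphs, under either $\iota_q$ or $\iota_1$.

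## Chapter 1. Preliminaries

### 1. Digraphs and symmetric functions

A digraph $D$ has vertex set $[d]$ with $d\ge1$, may have loops, and is identified with its edge set, a subset of $[d]\times[d]$. A *path-cycle cover* is a subset $S\subseteq D$ with at most one element in each row and each column. The integer partitions $\pi(S)$ and $\sigma(S)$ list the numbers of vertices in its paths (including isolated vertices) and in its cycles. We write $D'$ for the complement of $D$ in $[d]\times[d]$, and $D^*$ for the result of replacing each label $i$ in $D'$ by $d+1-i$.

We use the notation of [Mac]. In particular $P_\lambda$ and $Q_\lambda$ are the Hall–Littlewood functions and $n(\lambda)=\sum_i(i-1)\lambda_i$. If $\lambda$ has $r_i$ parts equal to $i$, then $\tilde m_\lambda=m_\lambda\prod_i r_i!$. Define
$$\tilde m_\lambda(x;q)=\frac{q^{n(\lambda)+|\lambda|}}{(q-1)^{\ell(\lambda)}}\,Q_\lambda(x;q^{-1}),\qquad p_\mu(y;q)=\prod_iP_{(\mu_i)}(y;q^{-1}).$$
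Recall that $Q_\lambda(x;t)=P_\lambda(x;t)\prod_i\prod_{j=1}^{r_i}(1-t^j)$ and $P_\lambda(x;1)=m_\lambda$. So both families have coefficients in $\mathbb Z[q,q^{-1}]$, and they become $\tilde m_\lambda(x)$ and $p_\mu(y)$ at $q=1$. Each is a basis when $q$ is an indeterminate or a prime power. Note that $\tilde m_{1^k}(x;q)=[k]_q!\,e_k(x)$.

We let $\iota_q$ be the algebra endomorphism of $\Lambda(x)\otimes\Lambda(y)$ defined by (2). It fixes all scalars, including $q$.

### 2. Matrices

Let $\mathbb F$ be a field with $q$ elements. Matrices act on row vectors from the right, and $\varepsilon_1,\dots,\varepsilon_d$ is the standard basis of $\mathbb F^d$. The *leading position* of a nonzero vector is the index of its first nonzero coordinate. The group $B$ of invertible upper triangular matrices preserves leading positions, and it is transitive on the vectors with a given leading position.

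For a $d\times d$ matrix $T$ we have $\mathbb F^d=\ker T^d\oplus\operatorname{im}T^d$. Let $\pi(T)$ be the Jordan type of $T$ on the first summand, and let $T_\infty$ be the restriction of $T$ to the second. Thus $T_\infty$ is invertible and $\operatorname{rank}T=d-\ell(\pi(T))$.

For an invertible operator $g$ on a space $U$, let $F_g(y)$ be the invariant flag generating function (see [Ra1]). The coefficient of $y_1^{\beta_1}\cdots y_r^{\beta_r}$ in it is the number of chains $0=U_0\subseteq\cdots\subseteq U_r=U$ of $g$-stable subspaces with $\dim U_c/U_{c-1}=\beta_c$.

Given a basis $f_1,\dots,f_k$ of $U$, let $B_0$ be the Borel subgroup stabilizing every $\langle f_1,\dots,f_c\rangle$. The *Bruhat cell* of $v\in S_k$ is $B_0\dot vB_0$, where $\dot v$ sends $f_{v(c)}$ to $f_c$. Let $F_v$ be the average of $F_g$ over this cell. We need the following known facts.

**Proposition 1.** *(a) We have $F_g=\sum_{\mu\vdash k}\chi^\mu(g)s_\mu$. Here the $\chi^\mu$ are integer-valued, and they are the characters of the irreducible representations of $GL(U)$ that have a nonzero $B_0$-fixed vector.*

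*(b) We have $F_v=\sum_{\mu\vdash k}f_{v\mu}(q)\,p_\mu(y;q)$ for certain $f_{v\mu}\in\mathbb N[q^{-1},q-1]$ that do not depend on the field. Moreover $f_{v\mu}(1)$ is $1$ if $v$ has cycle type $\mu$, and is $0$ otherwise.* ∎

(Remark: (a) is due to Steinberg [Stb]. It identifies $q^{\operatorname{length}(v)}F_v$ with the generating function of the irreducible Hecke algebra characters at $T_v$ [G-P, §8.4]. If $v$ has minimal length in its conjugacy class, (b) is then the Frobenius formula of [RaA]. Every other $v$ reduces to this case through conjugations by simple reflections $s$ that do not increase length [G-P, §§3.2, 8.2]. Each such step gives $F_v=F_{svs}$ or $F_v=q^{-1}F_{svs}+(1-q^{-1})F_{sv}$.)

### 3. $\Xi_V$ and $\Xi_D(q)$

**Definition.** The *weight* of a square matrix $T$ is
$$\xi_T=(q-1)^{-\operatorname{rank}T}\,\tilde m_{\pi(T)}(x;q)\,F_{T_\infty}(y).$$
If $V$ is a linear space of $d\times d$ matrices, then $\Xi_V$ is the average of $\xi_T$ over $T\in V$.

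**Definition.** Let $D$ be a digraph. Choose a $d\times d$ matrix over $\mathbb F$ uniformly at random. In each row, find the first nonzero entry that lies on an edge of $D$, and replace all earlier entries by zero. If there is no such entry, replace the whole row by zero. Call the result $T_D$. The *$q$-path-cycle symmetric function* $\Xi_D(q)$ is the expected value of $\xi_{T_D}$.

The rows of $T_D$ are independent. Put $C_i=\langle\varepsilon_j:(i,j)\in D\rangle$. Row $i$ vanishes, or has a given leading position, with the same probability as a uniform vector of $C_i$. Given its leading position, it is uniform. Hence
$$\text{row $i$ of $T_D$ is distributed as $cb$, with $c\in C_i$ and $b\in B$ uniform and independent.} \tag{3}$$
In particular $T_Db$ has the same distribution as $T_D$ for each $b\in B$. If every row of $D$ is a final segment of $[d]$, then $T_D$ is uniform in the space $V_D$ of matrices supported on $D$, and $\Xi_D(q)=\Xi_{V_D}$.

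## Chapter 2. The $q$-Path-Cycle Symmetric Function

### 1. Basic facts

So far $q$ is a prime power. We first find a formula for $\Xi_D(q)$ in which no field appears.

A *chain* is a sequence $\mathcal U=(U_1\subseteq\cdots\subseteq U_N)$ of subspaces of $\mathbb F^d$; we put $U_0=0$. Its *word* is $w=w_1\cdots w_d$, where $w_j$ is the least $c$ such that $U_c$ contains a vector with leading position $j$, or $\infty$ if there is no such $c$. The *coordinate chain* $\mathcal E^w$ has $c$th term $\langle\varepsilon_j:w_j\le c\rangle$.

Every chain with word $w$ equals $\mathcal E^wb$ for some unitriangular $b\in B$. Indeed, take row $j$ of $b$ to be a vector of $U_{w_j}$ with leading entry $1$ in position $j$, or $\varepsilon_j$ if $w_j=\infty$. So the chains with a given word form one $B$-orbit.

**Definition.** Let $D$ be a digraph and let $w\in[N]^d$. On each square of $[d]\times[d]$, toss a red coin and a blue coin, each showing heads with probability $1-q^{-1}$. Start with the word $\eta=\infty\cdots\infty$. For $i=d,d-1,\dots,1$, take the letter $w_i$ in hand and visit the positions $j=1,\dots,d$ in turn. Call $j$ *active* if either

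1. $\eta_j<\infty$ and the blue coin at $(i,j)$ shows heads, or
2. $\eta_j=\infty$, the red coin at $(i,j)$ shows heads, and so does the red coin at some edge $(i,j')\in D$ with $j'\le j$.

If $j$ is active and $\eta_j$ exceeds the letter in hand, exchange the two. At the end of the row, discard the letter in hand. Let $K_D(w,w')$ be the probability that the final word is $w'$.

Thus
$$K_D(w,w')=q^{-2d^2}\sum(q-1)^{\text{number of heads}}, \tag{4}$$
where the sum is over the outcomes that produce $w'$. This set of outcomes does not depend on $q$.

**Proposition 2.** *Let $\mathcal U$ be uniform among the chains with word $w\in[N]^d$, and independent of $T_D$. Then the chain $\mathcal UT_D$ has word $w'$ with probability $K_D(w,w')$.*

*Proof.* Write $T=T_D$ and $\mathcal U=\mathcal E^wb$, with $b$ uniform unitriangular. Let $a_i$ be row $i$ of $bT$. Then $U_cT=\langle a_i:w_i\le c\rangle$. We build this chain from the zero chain by adjoining $a_d,\dots,a_1$ in turn, and we show that adjoining $a_i$ changes the word as row $i$ of the coin process does.

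Condition on the rows of $b$ and $T$ below row $i$. Let $\mathcal H$ be the chain built so far, and let $\eta$ be its word. Its last term $H_N$ is the span of the rows of $T$ below row $i$. So $a_i$ is row $i$ of $T$ plus an independent uniform vector of $H_N$.

Multiplying by an element of $B$ changes neither words nor the distribution of row $i$, so we may assume that $\mathcal H=\mathcal E^\eta$. Then the coordinates of $a_i$ with $\eta_j=\infty$ are those of row $i$ of $T$. Its other coordinates are uniform, and are independent of these and of each other. Hence the support of $a_i$ is distributed as the set of active positions, and we identify the two.

Now fix $c$. If $c<w_i$, then adjoining $a_i$ does not change $H_c$, and the process does not change the set $\{j:\eta_j\le c\}$. If $c\ge w_i$, then $H_c$ gains one leading position, namely the first active $j$ with $\eta_j>c$, or none if there is no such $j$. The process has the same effect on $\{j:\eta_j\le c\}$: the letter in hand stays at most $c$ until that $j$ is reached, it is exchanged there, and afterwards it exceeds $c$. ∎

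Let $\lambda$ be a partition with $|\lambda|\le d$, and put $k=d-|\lambda|$ and $N=k+d$. Let $W_\lambda$ be the set of words in $[N]^d$ such that

- the letter $N+1-r$ occurs $\lambda'_r$ times, for $1\le r\le d$, and
- the letters $k,k-1,\dots,1$ occur once each, in this order from left to right.

For $w\in W_\lambda$ and $v\in S_k$, form $w^v$ by replacing each letter $c$ with $v(c)$ if $c\le k$, with $c+1$ if $k<c<N$, and with $\infty$ if $c=N$.

**Theorem 1.** *For any digraph $D$,*
$$\Xi_D(q)=\sum_{|\lambda|\le d}\ \sum_{w\in W_\lambda}\ \sum_{v\in S_{d-|\lambda|}}\frac{K_D(w,w^v)}{(q-1)^{d-\ell(\lambda)}}\;\tilde m_\lambda(x;q)\,F_v(y). \tag{5}$$
*Consequently*
$$\Xi_D(q)=\sum_{\lambda,\mu}c^D_{\lambda\mu}(q)\,\tilde m_\lambda(x;q)\,p_\mu(y;q),$$
*where $c^D_{\lambda\mu}\in\mathbb N[q^{-1},q-1]$ does not depend on the field, and $c^D_{\lambda\mu}(1)$ is the number of path-cycle covers $S$ of $D$ with $\pi(S)=\lambda$ and $\sigma(S)=\mu$. In particular $\Xi_D(1)=\Xi_D$.*

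*Proof.* Fix $\lambda$, $w$ and $v$, and let $\mathcal U$ have word $w$. Then $U_N=\mathbb F^d$. For $c\le k$, the order of the letters $k,\dots,1$ forces $U_c$ to be the $c$-dimensional space of the form $U_k\cap\langle\varepsilon_j,\dots,\varepsilon_d\rangle$. So $\mathcal U$ is determined by $U_k,\dots,U_{N-1}$.

Let $\mathcal C(\mathcal U)$ be the set of chains $\mathcal H$ with word $w^v$ such that $H_c=U_{c-1}$ for all $c>k$. Such a chain also has $H_k=U_k$, since the letter $k+1$ is missing from $w^v$. The chain $\mathcal E^{w^v}b$ lies in $\mathcal C(\mathcal E^wb)$. Therefore the sets $\mathcal C(\mathcal U)$ partition the chains with word $w^v$, and $B$ permutes them transitively. For fixed $\mathcal U$ the distribution of $\mathcal UT_D$ is $B$-invariant, so
$$\Pr\bigl(\mathcal UT_D\in\mathcal C(\mathcal U)\bigr)=\frac{\Pr(\mathcal UT_D\text{ has word }w^v)}{\#\{\text{chains with word }w\}}.$$
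By Proposition 2, the sum of these probabilities over all $\mathcal U$ with word $w$ is $K_D(w,w^v)$.

The event $\mathcal UT\in\mathcal C(\mathcal U)$ says two things. First, $U_{N-r}=\operatorname{im}T^r$ for $0\le r\le d$, which implies $\pi(T)=\lambda$. Second, $T_\infty$ lies in the Bruhat cell of $v$ for the stabilizer $B_0$ of the flag $U_1\subset\cdots\subset U_k$. As $\lambda$, $w$, $v$ and $\mathcal U$ vary, every matrix $T$ therefore belongs to exactly one of these events.

If $b\in B$ stabilizes $\mathcal U$, then $T\mapsto Tb$ preserves the event and multiplies $T_\infty$ on the right by $b|_{U_k}$. These restrictions fill out $B_0$, as is clear for $\mathcal U=\mathcal E^w$. So the conditional distribution of $T_\infty$ is invariant under right multiplication by $B_0$. Conjugating by a uniform element of $B_0$ makes it uniform on the cell, and does not change $F_{T_\infty}$. Hence the conditional mean of $F_{T_\infty}$ is $F_v$. This proves (5).

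Next we examine (4). The word $w^v$ has $d-\ell(\lambda)$ finite letters. A position becomes finite only by an exchange under rule 2, and it then stays finite. Each such exchange needs a red head on its own square, and it leaves $\infty$ in hand. So an outcome producing $w^v$ has red heads on a set $S$ of $d-\ell(\lambda)$ squares in distinct rows and columns. It follows that the fraction in (5) lies in $\mathbb N[q^{-1},q-1]$. By Proposition 1(b), so does $c^D_{\lambda\mu}$.

At $q=1$, only the outcomes with no further heads contribute. For these, rule 2 forces $S\subseteq D$, and rule 1 never applies. So at $q=1$ the fraction counts the path-cycle covers $S$ of $D$ such that
$$w^v_j=w_i\ \text{ for all }(i,j)\in S,\qquad w^v_j=\infty\ \text{ if no edge of $S$ enters $j$}.$$
These conditions force $w$ to read $N,N-1,\dots$ along each path of $S$. No letter greater than $k$ can occur on a cycle, because the letters would then increase forever as we followed the cycle backwards. So $\pi(S)=\lambda$, and the vertices on cycles carry the letters $k,\dots,1$. This determines $w$. The equations $v(w_j)=w_i$ along the cycles then determine $v$, and its cycle type is $\sigma(S)$.

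Thus each cover $S$ is counted exactly once in (5) at $q=1$. By Proposition 1(b), it contributes $\tilde m_{\pi(S)}(x)\,p_{\sigma(S)}(y)$. ∎

We may now treat $q$ in $\Xi_D(q)$ as an indeterminate. Although the weight $\xi_T$ does not determine the similarity class of $T$, nothing is lost by using it.

**Proposition 3.** *The function $\Xi_D(q)$ determines the distribution of the similarity class of $T=T_D$. Explicitly, write $\Xi_D(q)=\sum a_{\lambda\mu}\,\tilde m_\lambda(x;q)s_\mu(y)$, and let $g\in GL_{d-|\lambda|}(\mathbb F)$ have centralizer $Z(g)$. Then*
$$\Pr\bigl(\pi(T)=\lambda\text{ and $T_\infty$ is similar to $g$}\bigr)=\frac{(q-1)^{d-\ell(\lambda)}}{|Z(g)|}\sum_\mu a_{\lambda\mu}\,\chi^\mu(g).$$

*Proof.* For an irreducible character $\chi$, let $M(\chi)$ be the mean of the random variable that equals $\chi(T_\infty)$ if $\pi(T)=\lambda$ and $0$ otherwise. By orthogonality of characters, the probability is $|Z(g)|^{-1}\sum_\chi M(\chi)\overline{\chi(g)}$. On each event in the preceding proof, the distribution of $T_\infty$ is right-invariant under a Borel subgroup. So $M(\chi)=0$ unless the representation has a nonzero vector fixed by that subgroup. By Proposition 1(a), only the $\chi^\mu$ remain, and $M(\chi^\mu)=(q-1)^{d-\ell(\lambda)}a_{\lambda\mu}$. ∎

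### 2. Reciprocity

We shall work in the Hall algebra $\mathbf H=\prod_{d\ge0}\mathbf H_d$. Here $\mathbf H_d$ is the space of similarity-invariant complex functions on $d\times d$ matrices over $\mathbb F$, and we extend scalars to power series as needed. The product is
$$(fg)(T)=\sum_Uf(T|_U)\,g(T|_{\mathbb F^d/U}),$$
summed over the $T$-stable subspaces $U$. It is associative. It is also commutative, because taking annihilators exchanges subspaces with quotients and every matrix is similar to its transpose.

Let $\mathsf A(u)$, $\mathsf N(u)$ and $\mathsf I(u)$ take the value $u^d$ on all, on the nilpotent, and on the invertible $d\times d$ matrices respectively, and the value $0$ elsewhere. Let $\mathsf O(u)$ take the value $(-u)^dq^{\binom d2}$ on the $d\times d$ zero matrix, and $0$ elsewhere. Then
$$\mathsf A(u)=\mathsf N(u)\,\mathsf I(u)\qquad\text{and}\qquad\mathsf O(u)\,\mathsf N(u)=1. \tag{6}$$
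The first identity holds because $\ker T^d$ is the only stable subspace on which $T$ is nilpotent and modulo which $T$ is invertible. The second is the case $z=1$, $L=\ker T$ of the $q$-binomial theorem
$$\sum_{U\subseteq L}(-z)^{\dim U}q^{\binom{\dim U}2}=(z;q)_{\dim L},\qquad\text{where }(z;q)_l=\prod_{r=0}^{l-1}(1-zq^r). \tag{7}$$

Write $\log\mathsf N(u)=\sum_k\nu_ku^k/k$ and $\log\mathsf I(u)=\sum_k\gamma_ku^k/k$, with $\nu_k,\gamma_k\in\mathbf H_k$. Define
$$\Phi=\prod_i\mathsf N(qx_i)\,\mathsf O(x_i)\prod_j\mathsf I(y_j)=\exp\sum_{k\ge1}\frac{(q^k-1)p_k(x)\,\nu_k+p_k(y)\,\gamma_k}{k}. \tag{8}$$

**Proposition 4.** *For every $d\times d$ matrix $T$ we have $\Phi(T)=(q-1)^d\,\xi_T$.*

*Proof.* The functions supported on nilpotent matrices form a subalgebra. By [Mac, III (3.4)], sending the indicator function of Jordan type $\lambda$ to $q^{-n(\lambda)}P_\lambda(z;q^{-1})$ identifies it with the completed algebra of symmetric functions in $z_1,z_2,\dots$. Since $P_{1^r}=e_r$, the image of $\mathsf O(u)$ is $\prod_j(1-uz_j)$. By (6) and the Cauchy identity [Mac, III (4.4)], the product over $i$ in (8) has image
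$$\prod_{i,j}\frac{1-x_iz_j}{1-qx_iz_j}=\sum_\lambda q^{|\lambda|}Q_\lambda(x;q^{-1})P_\lambda(z;q^{-1}).$$
So its value at a nilpotent matrix of type $\lambda$ is $(q-1)^{\ell(\lambda)}\tilde m_\lambda(x;q)$.

The product over $j$ in (8) is supported on invertible matrices $g$, where its value is $F_g(y)$. When we multiply the two products and evaluate at $T$, only $U=\ker T^d$ contributes. ∎

Let $V^\perp$ denote the orthogonal complement of $V$ under the pairing $\sum_{i,j}S_{ij}T_{ij}$.

**Theorem 2.** *For any linear space $V$ of $d\times d$ matrices over $\mathbb F$,*
$$\Xi_V=q^{\binom d2-\dim V}\,\iota_q\,\Xi_{V^\perp}.$$

*Proof.* Fix a nontrivial additive character $\psi$ of $\mathbb F$. For $f\in\mathbf H_d$ put
$$(\mathcal Ff)(S)=q^{-\binom d2}\sum_Tf(T)\,\psi(\operatorname{tr}ST).$$

We first check that $\mathcal F$ is multiplicative. Let $f\in\mathbf H_a$ and $g\in\mathbf H_b$. In the sum defining $\mathcal F(fg)(S)$, fix the stable subspace $U$ and choose a basis that ends with a basis of $U$. Then
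$$T=\begin{pmatrix}T_1&C\\0&T_2\end{pmatrix},\qquad\operatorname{tr}ST=\operatorname{tr}S_{11}T_1+\operatorname{tr}S_{22}T_2+\operatorname{tr}S_{21}C.$$
Summing over $C$ gives the factor $q^{ab}$ if $S_{21}=0$, that is, if $U$ is $S$-stable, and gives $0$ otherwise. Since $\binom{a+b}2=\binom a2+\binom b2+ab$, we obtain $\mathcal F(fg)=(\mathcal Ff)(\mathcal Fg)$.

Directly from the definitions, $\mathcal F\mathsf O(u)=\mathsf A(-u)$ and $\mathcal F\mathsf A(u)=\mathsf O(-qu)$. Taking logarithms and using (6), we find
$$\mathcal F\nu_k=(-1)^{k-1}(\nu_k+\gamma_k),\qquad\mathcal F(\nu_k+\gamma_k)=(-1)^{k-1}q^k\nu_k.$$
Hence $\mathcal F\gamma_k=(-1)^{k-1}\bigl((q^k-1)\nu_k-\gamma_k\bigr)$. So $\mathcal F$ sends the $k$th numerator in (8) to
$$(-1)^{k-1}\Bigl[(q^k-1)\bigl(p_k(x)+p_k(y)\bigr)\nu_k+\bigl((q^k-1)p_k(x)-p_k(y)\bigr)\gamma_k\Bigr].$$
By (2), this is also the image of that numerator under $\iota_q$. Therefore $\mathcal F\Phi=\iota_q\Phi$. By Proposition 4, this means that
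$$\iota_q\,\xi_S=q^{-\binom d2}\sum_T\xi_T\,\psi(\operatorname{tr}ST)$$
for every $S$. The left side is unchanged if $S$ is transposed, so we may replace $\operatorname{tr}ST$ by $\sum_{i,j}S_{ij}T_{ij}$. Averaging over $S\in V^\perp$ now gives
$$\iota_q\,\Xi_{V^\perp}=q^{-\binom d2}\sum_{T\in V}\xi_T=q^{\dim V-\binom d2}\,\Xi_V.\qquad∎$$

We can now prove the main theorem.

**Theorem 3.** *For any digraph $D$ on $[d]$,*
$$\Xi_D(x;y;q)=q^{\binom d2-|D|}\;\iota_q\,\Xi_{D^*}(x;y;q).$$

*Proof.* By Theorem 1 both sides are Laurent polynomials in $q$, so it suffices to treat prime powers. Choose $b_1,\dots,b_d\in B$ uniformly and independently. Let $V$ be the space of matrices whose $i$th row lies in $C_ib_i$ for every $i$. Then $\dim V=|D|$, and by (3) a uniform element of the random space $V$ is distributed as $T_D$. So the mean of $\Xi_V$ is $\Xi_D(q)$.

The space $V^\perp$ consists of the matrices whose $i$th row lies in $C_i^\perp(b_i^{-1})^\top$ for every $i$. Here $C_i^\perp=\langle\varepsilon_j:(i,j)\in D'\rangle$, and the $(b_i^{-1})^\top$ are independent uniform invertible *lower* triangular matrices. Now reverse the order of the rows and of the columns. This is a conjugation, so it preserves weights. It turns $D'$ into $D^*$, and lower triangular matrices into upper triangular ones. So the mean of $\Xi_{V^\perp}$ is $\Xi_{D^*}(q)$. Taking means in Theorem 2 completes the proof. ∎

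Relabelling does not affect $\Xi_D$, so the case $q=1$ is (1). For general $q$, a change of variables and an average remove both the labels and the dependence of the substitution on $q$.

Let $\kappa$ be the algebra endomorphism that fixes $p_k(x)$ and multiplies $p_k(x)+p_k(y)$ by $q^{k/2}$. Call a labelling of $D$ *sorted* if the in-degree weakly increases with the label. Let $\bar\Xi_D(x;y;q)$ be the average of $q^{|D|/2}\kappa\,\Xi_D(q)$ over all sorted labellings of $D$.

**Corollary 1.** *The function $\bar\Xi_D$ depends only on the isomorphism class of $D$, equals $\Xi_D$ at $q=1$, and satisfies*
$$\bar\Xi_D(x;y;q)=[\omega_x\bar\Xi_{D'}(x;-y;q)]_{x\to(x,y)}.$$
*In particular $\bar\Xi_D(x;0;q)=\omega_x\bar\Xi_{D'}(x;0;q)$.*

*Proof.* The first two assertions are clear. Put $X=p_k(x)$ and $Y=p_k(x)+p_k(y)$. Apart from the sign $(-1)^{k-1}$, the map $\iota_q$ sends $(X,Y)$ to $(Y,q^kX)$. It follows that $\kappa\iota_q=q^{k/2}\iota_1\kappa$ on $X$ and $Y$, and so $\kappa\iota_q=q^{d/2}\iota_1\kappa$ in degree $d$. Since $|D|+|D^*|=d^2$, Theorem 3 becomes
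$$q^{|D|/2}\kappa\,\Xi_D(q)=\iota_1\bigl(q^{|D^*|/2}\kappa\,\Xi_{D^*}(q)\bigr).$$
Reversal is a bijection from the sorted labellings of $D$ to those of $D'$, so we may average. ∎

### 3. Rook theory

Define the *$q$-rook numbers* of an arbitrary board $D$ by
$$r^D_k(q)=\sum_{\ell(\lambda)=d-k}\ \sum_\mu c^D_{\lambda\mu}(q).$$
By Theorem 1 they lie in $\mathbb N[q^{-1},q-1]$, and they equal the ordinary rook numbers at $q=1$. Setting $y=(1,0,0,\dots)$ shows that $(q-1)^kr_k^D(q)$ is the probability that $T_D$ has rank $k$. For a right-justified Ferrers board, Haglund's theorem [Hag] therefore identifies them with the Garsia–Remmel $q$-rook numbers at $q^{-1}$, up to a power of $q$. Put
$$R_D(z)=\sum_kr_k^D(q)\,\frac{(z;q)_{d-k}}{(q-1)^{d-k}}.$$

**Corollary 2.** *For any board $D$, we have $R_D(z)=q^{\binom d2-|D|}(-z)^dR_{D^*}(q/z)$.*

*Proof.* Specialize $p_k(x)$ to $(1-z^k)/(q^k-1)$ and $p_k(y)$ to $1$. Then $\Phi$ becomes $\mathsf O(z)\mathsf A(1)$, and $\iota_q\Phi=\mathcal F\Phi$ becomes $\mathsf A(-z)\mathsf O(-q)$. By (7), their values at a matrix of rank $k$ are $(z;q)_{d-k}$ and $(-z)^d(q/z;q)_{d-k}$. Now apply Theorem 3. ∎

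Putting $z=q^{-i}$ and letting $q\to1$ gives the rook reciprocity formula [Cho, Proposition 13]. The same specialization of Theorem 2 expresses the rank distribution of $V$ in terms of that of $V^\perp$. This is Delsarte's identity for square matrices.

### 4. Unit interval orders

Let $m_1\le\cdots\le m_d$ satisfy $i\le m_i\le d$. The corresponding *natural unit interval order* is the digraph $D=\{(i,j):j>m_i\}$. Its incomparability graph $G$ has the edges $\{i,j\}$ with $i<j\le m_i$. For a word $w$ of $d$ positive integers, let $\operatorname{asc}w$ be the number of these edges with $w_i<w_j$, and let $x^w=x_{w_1}\cdots x_{w_d}$.

The function $X_G(x;q)$ of [S-W] is the sum of $q^{\operatorname{asc}w}x^w$ over the proper colorings $w$ of $G$. Let $L_G$ be the same sum over all words. Carlsson and Mellit [C-M, Proposition 3.4] proved that the substitution $p_k\mapsto(q^k-1)p_k$ turns $L_G$ into $(q-1)^dX_G(x;q)$.

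**Proposition 5.** *If $D$ is a natural unit interval order, then*
$$\Xi_D(x;y;q)=X_G(x;q)\qquad\text{and}\qquad\Xi_{D^*}(x;y;q)=q^{-d-|E(G)|}\,[\omega X_G(x;q)]_{x\to(x,y)}.$$

*Proof.* The matrix $T_D$ is uniform in $V_D$, and is nilpotent. By (8) and the Carlsson–Mellit relation, the first formula will follow if the mean of $\prod_i\mathsf N(x_i)$ on $V_D$ is $L_G$. The coefficients of this product count stable chains ending in $\mathbb F^d$.

There are $q^{\#\{i<j\,:\,w_i<w_j\}}$ chains with word $w$. Since $V_D$ is invariant under conjugation by $B$, each of them is stable with the same probability as $\mathcal E^w$, namely $q^{-\#\{(i,j)\in D\,:\,w_i<w_j\}}$. The product of these two numbers is $q^{\operatorname{asc}w}$, as required.

The second formula is Theorem 3 applied to $D^*$, since $|D^*|=\binom d2+d+|E(G)|$. ∎

So for these digraphs and their complements, $\Xi_D(x;0;q)$ agrees with the Brosnan–Chow function up to a power of $q$. Setting $x=0$ in the second formula instead gives
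$$\omega X_G(y;q)=\frac1{|B|}\sum_gF_g(y),$$
summed over the invertible matrices $g$ supported on $D^*$. This is a form of the Hecke character formula of [CHSS].

### 5. Counterexamples

Let $d=2$ and let $D$ consist of two loops, so that $D^*$ is the cycle of length two. Write $\tilde m_\lambda$ and $p_\mu$ here for $\tilde m_\lambda(x;q)$ and $p_\mu(y;q)$. Then
$$\begin{aligned}q^2\,\Xi_D(q)&=\tilde m_{11}+2\tilde m_1p_1+p_{11},\\ q^2\,\Xi_{D^*}(q)&=\tilde m_{11}+(1+q^{-1})\tilde m_2+(1-q^{-1})\tilde m_1p_1+p_2.\end{aligned}$$

This example shows why we could not simply use the space of matrices supported on the digraph. An invertible matrix in $V_{D^*}$ has on average exactly one stable line. So $q^2\,\Xi_{V_{D^*}}(0;y)=h_2(y)$ for every $q$, whereas $\Xi_{D^*}(0;y)$ is the power sum $p_2(y)$.

It also shows that $\mathbb N[q^{-1},q-1]$ cannot be replaced by $\mathbb N[q^{-1},q]$ in Theorem 1. The term $(1-q^{-1})\tilde m_1p_1$ corresponds to no cover of $D^*$. One might hope that a different definition would give exactly one power of $q$ for each cover, in the form
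$$\Theta_D=\sum_Sq^{s_D(S)}\,\tilde m_{\pi(S)}(x;q)\,p_{\sigma(S)}(y;q).$$
Our last result rules this out.

**Proposition 6.** *Let $D$ consist of four loops on four vertices. There is no choice of integers $s_D(S)$ and $s_{D'}(S)$ for which $\Theta_{D'}$ is a scalar multiple of $\iota_q\Theta_D$ or of $\iota_1\Theta_D$.*

*Proof.* We have $\Theta_D=\sum_ka_k\,e_{4-k}(x)\,h_1(y)^k$ with $a_k=[4-k]_q!\,\rho_k$, where $\rho_k\in\mathbb Z[q,q^{-1}]$ and $\rho_0$ is a power of $q$. For $c\in\{q,1\}$,
$$\iota_c\Theta_D=\sum_{k=0}^4a_k\,h_{4-k}(x,y)\bigl((c-1)h_1(x)-h_1(y)\bigr)^k.$$
Suppose that $\Theta_{D'}$ is a multiple of this. Since $D'$ has no loops, there can be no terms of degree one in $y$. The coefficients of $h_3(x)h_1(y)$ and $h_{21}(x)h_1(y)$ then give
$$a_0=a_1\qquad\text{and}\qquad(c-1)(a_1-2a_2)=0.$$

If $c=q$, these yield $2\rho_2=[4]_q[3]_q\,\rho_0$. This is impossible, because the lowest coefficient on the right is $1$.

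If $c=1$, the part of $\iota_1\Theta_D$ of degree three in $y$ is
$$h_1(x)\sum_{k=0}^3(-1)^ka_k\,h_{3-k}(y)\,h_1(y)^k.$$
Since $a_0=a_1$, the Schur functions $s_3(y)$ and $s_{111}(y)$ have equal coefficients in it. But the corresponding part of $\Theta_{D'}$ is a nonzero multiple of $h_1(x)\,p_3(y;q)$, and $p_3(y;q)=s_3-q^{-1}s_{21}+q^{-2}s_{111}$. This is again a contradiction. ∎

## Bibliography

[ABCLN] A. Ayyer, J. Bouttier, S. Corteel, S. Linusson, and F. Nunzi, Bumping sequences and multispecies juggling, arXiv:1504.02688.

[B-C] P. Brosnan and T. Y. Chow, Unit interval orders and the dot action on the cohomology of regular semisimple Hessenberg varieties, *Advances in Math.* **329** (2018), 955–1001.

[C-M] E. Carlsson and A. Mellit, A proof of the shuffle conjecture, *J. Amer. Math. Soc.* **31** (2018), 661–697.

[Cho] T. Y. Chow, "Symmetric Function Generalizations of Graph Polynomials," Ph.D. thesis, MIT, 1995, arXiv:math/0103229.

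[C-G] F. Chung and R. Graham, On the cover polynomial of a digraph, *J. Combin. Theory (B)* **65** (1995), 273–290.

[CHSS] S. Clearman, M. Hyatt, B. Shelton, and M. Skandera, Evaluations of Hecke algebra traces at Kazhdan–Lusztig basis elements, *Electronic J. Combin.* **23** (2016), P2.7.

[Del] P. Delsarte, Bilinear forms over a finite field, with applications to coding theory, *J. Combin. Theory (A)* **25** (1978), 226–241.

[Gag] L. Gagnon, A unipotent realization of the chromatic quasisymmetric function, *Algebra Number Theory* **18** (2024).

[G-P] M. Geck and G. Pfeiffer, "Characters of Finite Coxeter Groups and Iwahori–Hecke Algebras," Oxford University Press, 2000.

[G-S] D. Grinberg and R. P. Stanley, The Rédei–Berge symmetric function of a directed graph, arXiv:2307.05569.

[Hag] J. Haglund, $q$-rook polynomials and matrices over finite fields, *Advances in Applied Math.* **20** (1998), 450–487.

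[I-O] J. Irving and M. Omar, Revisiting the Rédei–Berge symmetric functions via matrix algebra, arXiv:2412.10572.

[KLY] J. S. Kim, S. J. Lee, and M. Yoo, Hall–Littlewood expansions of chromatic quasisymmetric functions using linked rook placements, arXiv:2506.23082.

[Knu] A. Knutson, Randomly juggling backwards, arXiv:1601.06391.

[Las] B. Lass, Variations sur le thème $E+\overline E=XY$, *Advances in Applied Math.* **29** (2002), 215–242.

[Leh] G. I. Lehrer, The space of invariant functions on a finite Lie algebra, *Trans. Amer. Math. Soc.* **348** (1996), 31–50.

[Let] E. Letellier, "Fourier Transforms of Invariant Functions on Finite Reductive Lie Algebras," Lecture Notes in Math. 1859, Springer, 2005.

[L-M] J. B. Lewis and A. H. Morales, Rook theory of the finite general linear group, arXiv:1707.08192.

[Mac] I. G. Macdonald, "Symmetric Functions and Hall Polynomials," second edition, Oxford University Press, 1995.

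[MRS] K. Mallahi-Karai, S. Ram, and H. Salmasian, Counting matrices of prescribed Jordan type in incidence algebras, arXiv:2611.21451.

[RaA] A. Ram, A Frobenius formula for the characters of the Hecke algebras, *Invent. Math.* **106** (1991), 461–488.

[Ra1] S. Ram, Subspace profiles over finite fields and $q$-Whittaker expansions of symmetric functions, arXiv:2309.16607.

[Ra2] S. Ram, Enumerating matrices with prescribed entries in an adjoint orbit, arXiv:2606.27497.

[S-W] J. Shareshian and M. L. Wachs, Chromatic quasisymmetric functions, *Advances in Math.* **295** (2016), 497–551.

[Spr] T. A. Springer, Trigonometric sums, Green functions of finite groups and representations of Weyl groups, *Invent. Math.* **36** (1976), 173–207.

[Stb] R. Steinberg, A geometric approach to the representations of the full linear group over a Galois field, *Trans. Amer. Math. Soc.* **71** (1951), 274–282.

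[Stm] J. R. Stembridge, Counting points on varieties over finite fields related to a conjecture of Kontsevich, *Ann. Comb.* **2** (1998), 365–385.
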